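\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\lb}{\ell^{\pm}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\def\defn#1{{\sf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Edge reflections and backtracking in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge reflection modifies a graph in the way a transposition modifies the inversion graph of a permutation. In a Coxeter group, steps that increase the length are never needed to reach the identity with as few reflections as possible. Mandrick, Tenner and Vatter noticed that this fails for graphs, and asked for which graphs such \textit{backtracking} gives a shorter way to the edgeless graph.

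We show that backtracking helps for a forest exactly when it contains a path on five vertices or two disjoint paths on four vertices, that it helps for almost no graph, and that it never saves more than half of the steps. For arbitrary graphs we prove that deciding whether it helps is $\Theta_2^p$-complete. Hence neither the property nor its negation has an efficiently verifiable characterization, unless $\NP=\coNP$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Dyer \cite{Dye01} says that the reflection length of an element of a Coxeter group is attained by a directed path in the Bruhat graph. In the symmetric group this means that a permutation can be sorted with the least possible number of transpositions while the number of inversions drops at every step. Mandrick, Tenner and Vatter \cite{MTV} carried this sorting process over from inversion graphs to all finite simple graphs. For distinct vertices $u,v$ and a set $X$ of further vertices, the \textit{edge reflection} $t_{uv}^X$ exchanges edges and non-edges on the pairs
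\[
uv \qquad\text{and}\qquad ux,\ vx \quad (x\in X).
\]
It is a \textit{forward step} if $uv$ is an edge and every vertex of $X$ is adjacent to $u$ or to $v$. It is a \textit{backward step} if it undoes a forward step. Forward steps lower the number of edges. The \textit{edge reflection length} $\ell(G)$ is the least number of forward steps that empty the graph $G$, that is, make it edgeless. We write $\lb(G)$ for the least number of steps when both kinds are allowed, and we say that \textit{backtracking helps} for $G$ if $\lb(G)<\ell(G)$.

The analogue of Dyer's theorem would be that backtracking never helps. Mandrick, Tenner and Vatter observed that it does help for the path $P_5$ on five vertices, and they asked for which graphs this happens \cite[Question 8.1]{MTV}. This question is the subject of the present paper. We first determine how large the saving can be.

\begin{theorem}\label{thm:factor}
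Every graph $G$ satisfies $\ell(G)\leq 2\,\lb(G)$. Equality holds for the paths $P_{4k+1}$.
\end{theorem}

Forests are the extremal graphs for forward steps. By \cite[Corollary 4.5]{MTV} they are precisely the graphs for which no sequence of forward steps is faster than deleting one edge at a time. For them the example $P_5$ is one of two obstructions. The other is disconnected, and backtracking helps for neither of its components.

\begin{theorem}\label{thm:forest}
Backtracking helps for a forest if and only if the forest contains a path on five vertices or two vertex-disjoint paths on four vertices.
\end{theorem}

A typical graph behaves in the opposite way. The proof of this also determines its edge reflection length up to three consecutive values. Logarithms are to base $2$ throughout.

\begin{theorem}\label{thm:random}
There are integers $p_0(n)\sim\sqrt{n\log n}$ such that a uniformly random graph $G$ on $n$ labelled vertices satisfies
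\[
\lb(G)=\ell(G)\qquad\text{and}\qquad |\ell(G)-(n-p_0(n))|\leq 1
\]
with probability tending to $1$ as $n\to\infty$.
\end{theorem}

For arbitrary graphs we answer the question by determining its computational complexity. The class $\Theta_2^p$ is recalled in Section \ref{sec:complexity}. It contains both $\NP$ and $\coNP$.

\begin{theorem}\label{thm:complexity}
Deciding whether backtracking helps for a given graph is $\Theta_2^p$-complete. Given a graph $G$ and an integer $k$, each of the questions whether $\ell(G)\leq k$ and whether $\lb(G)\leq k$ is $\NP$-complete.
\end{theorem}

So a criterion like that of Theorem \ref{thm:forest} cannot be expected in general. Unless $\NP=\coNP$, there are no certificates checkable in polynomial time for the graphs for which backtracking helps, and none for the remaining graphs.

All four proofs rest on a lower bound in terms of partitions of the vertex set. Partitions into blocks of sum zero play a comparable role for reflection length in the affine symmetric group, in the work of McCammond--Petersen \cite{MP11} and Lewis--McCammond--Petersen--Schwer \cite{LMPS19}. The forward step that isolates a vertex, on which our upper bounds are built, comes from \cite[Proposition 2.6]{MTV}.

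\section{Background}

\subsection{Generalities on graphs}
Unless stated otherwise, $G=(V,E)$ is a finite simple graph with $n\geq1$ vertices. The set of neighbours of a vertex $v$ is $N(v)$. For disjoint $A,B\subseteq V$, let $e(A)$ be the number of edges inside $A$ and $e(A,B)$ the number of edges between $A$ and $B$. We put
\[
Q(A)=|A|+e(A)\in\FF_2 .
\]
For disjoint sets we then have, in $\FF_2$,
\begin{equation}\label{eq:quad}
Q(A\cup B)=Q(A)+Q(B)+e(A,B).
\end{equation}
The number of blocks of a partition $\Pi$ of $V$ is denoted by $|\Pi|$. The \defn{join} of two partitions is their finest common coarsening.

\subsection{Edge reflections}
Edge reflections do not change the vertex set. We call $\{u,v\}$ the \defn{pair} of $t_{uv}^X$. In \cite{MTV} the vertices $u$ and $v$ are counted as elements of $X$, and forward steps are called \defn{admissible}. Since $t_{uv}^X$ is an involution, it is a backward step at $G$ exactly when $uv\notin E$ and no vertex of $X$ is adjacent to both $u$ and $v$.

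An edge reflection changes an odd number of pairs. Therefore every sequence of edge reflections that empties $G$ has length congruent to $|E|$ modulo $2$. Taking $X=\emptyset$ shows that deleting one edge is a forward step. We need the following known facts.

\begin{proposition}[{\cite[Observation 2.5, Proposition 2.6, Corollary 4.5]{MTV}}]\label{prop:MTV}
The length $\ell$ is additive over connected components, and $\ell(G)\leq n-1$. If $G$ is a forest, then $\ell(G)=|E|$.
\end{proposition}

\subsection{Parallel access to NP}\label{sec:complexity}
The class $\Theta_2^p$, also written $\mathrm P^{\NP}_{\parallel}$, consists of the decision problems solvable in polynomial time with one round of non-adaptive queries to an $\NP$ oracle. It is closed under complementation. Completeness refers to polynomial-time many-one reductions.

Let $\alpha(\Gamma)$ be the largest size of an independent set in a graph $\Gamma$. Deciding whether $\alpha(\Gamma)\geq k$ is $\NP$-complete \cite{Karp}. The next result concerns the problem called \textit{Vertex Cover Member} in \cite{HSV05}.

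\begin{theorem}[{Hemaspaandra--Spakowski--Vogel, \cite{HSV05}}]\label{thm:HSV}
Given a graph $\Gamma$ and a vertex $v$, it is $\Theta_2^p$-complete to decide whether some minimum vertex cover of $\Gamma$ contains $v$, or equivalently, whether some maximum independent set avoids $v$.
\end{theorem}

\section{Even partitions and edge reflections}

Here we attach a partition to every sequence that empties a graph, and conversely we build short sequences from suitable partitions. Together the two directions give Theorem \ref{thm:factor}.

\begin{definition}
A set $A\subseteq V$ is \defn{tight} if $Q(A)=1$. A partition of $V$ is \defn{even} if $e(A,B)$ is even for any two distinct blocks $A,B$. It is \defn{tight} if it is even and all its blocks are tight. We let $\nu(G)$ be the largest number of tight blocks in an even partition.
\end{definition}

\begin{lemma}\label{lem:tight}
The number of tight blocks of an even partition is congruent to $n+|E|$ modulo $2$. If $1\leq p\leq\nu(G)$ and $p\equiv\nu(G)\pmod 2$, then there is a tight partition with $p$ blocks.
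\end{lemma}

\begin{proof}
By \eqref{eq:quad}, the function $Q$ is additive on unions of blocks of an even partition. This gives the first claim. For the second, take an even partition with $\nu(G)$ tight blocks, keep $p-1$ of these and unite all other blocks.
\end{proof}

The following lower bound holds for all edge reflections, including those that are neither forward nor backward steps.

\begin{lemma}\label{lem:lower}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Pi$ be a partition of $V$, and apply an edge reflection whose pair lies in a block $A$. Then the parity of $e(A)$ changes, the edges inside the other blocks do not change, and the parity of the number of edges between any two blocks is preserved.
\item[(b)] Suppose that a sequence of $k$ edge reflections empties $G$. Let $\Pi$ be the partition of $V$ into the connected components of the graph formed by their pairs. Then $\Pi$ is even, and
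\[
k\geq n-|\Pi|,\qquad k\geq n-\nu(G).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let the reflection in (a) be $t_{uv}^X$. The pair $uv$ lies in $A$. For $x\in X$, the pairs $ux$ and $vx$ either both lie in $A$ or both join $A$ to the block of $x$. This proves (a).

In (b) the last graph is edgeless, so $\Pi$ is even by (a). Let $k_A$ be the number of reflections whose pair lies in the block $A$. These pairs connect $A$, so $k_A\geq|A|-1$. Moreover $k_A\equiv e(A)\pmod 2$ by (a), so $k_A\geq |A|$ if $A$ is not tight. Summing over the blocks gives both inequalities.
\end{proof}

To \defn{merge} a non-empty set $A\subseteq V$ means to delete all edges meeting $A$ and then to join one vertex of $A$ to those vertices outside $A$ that had an odd number of neighbours in $A$. The other vertices of $A$ are left isolated. The choice of the vertex will not matter.

\begin{definition}
A set $A\subseteq V$ is \defn{contractible} if $|A|=1$, or if $A$ is the disjoint union of two contractible sets $A_1,A_2$ with $e(A_1,A_2)$ odd.
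\end{definition}

This depends only on the graph induced on $A$. For instance, $A$ is contractible if it can be ordered so that every vertex but the first has an odd number of earlier neighbours. By \eqref{eq:quad}, contractible sets are tight, and a tight set that is the disjoint union of two contractible sets is contractible.

\begin{lemma}\label{lem:merge}
\leavevmode
\begin{enumerate}
\item[(a)] A contractible set $A$ can be merged by $|A|-1$ forward steps whose pairs lie in $A$.
\item[(b)] An independent set $\{a,b,c\}$ can be merged by two edge reflections whose pairs lie in it. If $b$ and $c$ have no common neighbour, these can be chosen to be a backward step followed by a forward step.
\end{enumerate}
\end{lemma}

\begin{proof}
If $uv$ is an edge, then $t_{uv}^X$ with $X=N(u)\setminus\{v\}$ is a forward step that merges $\{u,v\}$. Now let $A=A_1\cup A_2$ be as in the definition. By induction we merge $A_1$ and then $A_2$. The two chosen vertices are then adjacent, because $e(A_1,A_2)$ was odd. Merging them proves (a).

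For (b), apply $t_{bc}^X$ with $X=N(b)\cup\{a\}$. This is a backward step if $b$ and $c$ have no common neighbour. Afterwards $a,b,c$ form a triangle, $b$ has no further neighbours, and the further neighbours of $c$ form the symmetric difference of the original sets $N(b)$ and $N(c)$. Now merge the edge $\{a,c\}$ by a forward step. This isolates $b$, so the result is that of merging $\{a,b,c\}$.
\end{proof}

Merging one block of a partition does not affect the graphs induced on the other blocks. Merging all blocks of an even partition leaves no edge. Lemmas \ref{lem:lower} and \ref{lem:merge} therefore give the following.

\begin{corollary}\label{cor:upper}
If $\Pi$ is an even partition into contractible blocks, then $\ell(G)\leq n-|\Pi|$. If in addition $|\Pi|=\nu(G)$, then $\ell(G)=\lb(G)=n-\nu(G)$.
\end{corollary}

\begin{example}\label{ex:path}
Consider the path $v_1v_2\cdots v_m$ with $m\geq5$. The vertices $v_1$ and $v_5$ have no common neighbour, so two steps merge $\{v_1,v_3,v_5\}$. What remains is $P_{m-4}$ together with isolated vertices. Hence $\lb(P_{4k+1})\leq2k$, whereas $\ell(P_{4k+1})=4k$ by Proposition \ref{prop:MTV}. The case $k=1$ is the example of \cite{MTV}.
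\end{example}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By Lemma \ref{lem:lower}(b) it is enough to show that $\ell(G)\leq 2d$ whenever $G$ has an even partition $\Pi$ with $n-|\Pi|=d$. We use induction on $d$. We may assume that $G$ has an edge, which forces $d>0$.

Suppose that some block contains an edge. Merge this edge and make the resulting isolated vertex a block of its own. By Lemma \ref{lem:lower}(a) the new partition is even for the new graph. So one forward step has lowered $d$ by one.

Otherwise choose an edge between two blocks $A$ and $B$, and unite these blocks. The partition stays even, and $e(A\cup B)=e(A,B)$ is even. Merge the chosen edge and split off the isolated vertex, which restores the original number of blocks. By Lemma \ref{lem:lower}(a), the rest of $A\cup B$ now contains an odd number of edges, so the previous case applies. Thus two forward steps have lowered $d$ by one.

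This completes the induction. The claim about paths follows from Example \ref{ex:path}.
\end{proof}

\begin{remark}
If arbitrary edge reflections are allowed, then the least number that empties $G$ is exactly $n-\nu(G)$. Indeed, $\nu(G)\geq1$ by Proposition \ref{prop:MTV} and Lemma \ref{lem:lower}, so there is a tight partition with $\nu(G)$ blocks. A tight block that is not a singleton either contains an edge or is independent of size at least three. Merging an edge or a triple as in Lemma \ref{lem:merge}, and splitting off the one or two vertices isolated in this way, keeps the partition tight and adds one block per reflection.

All lower bounds for $\lb$ in this paper come from Lemma \ref{lem:lower} and parity. Hence our four theorems also hold for this more permissive notion of backtracking.
\end{remark}

\section{Backtracking in forests}

We now apply these bounds to forests. The second obstruction in Theorem \ref{thm:forest} arises because a backward step, unlike a forward step, may connect different components.

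\begin{example}\label{ex:2P4}
Let $G$ be the disjoint union of the paths $v_1v_2v_3v_4$ and $w_1w_2w_3w_4$. The set $\{v_1,v_3,w_4\}$ is independent, and $v_1$ and $w_4$ have no common neighbour. Two steps merge this set into a vertex $z$. Apart from isolated vertices, this leaves the path $w_1w_2w_3zv_4$. By Example \ref{ex:path} we get $\lb(G)\leq4$, whereas $\ell(G)=6$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
Let $G$ be a forest with $\kappa$ components, so that $\ell(G)=|E|=n-\kappa$. If $G$ contains one of the two subgraphs, delete all other edges one at a time and continue as in Example \ref{ex:path} or Example \ref{ex:2P4}. This shows $\lb(G)\leq|E|-2$.

Assume now that $G$ contains neither subgraph. Then every component has diameter at most $3$, and at most one has diameter $3$. Mark a central vertex in every component of diameter at most $2$, and mark the two non-leaves in a component of diameter $3$. At most $\kappa+1$ vertices are marked, and every unmarked vertex is a leaf whose neighbour is marked.

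Let $A$ be a block of an even partition that contains no marked vertex. Then $e(A)=0$, and $|A|=e(A,V\setminus A)$ is even. So $A$ is not tight. It follows that $\nu(G)\leq\kappa+1$, and Lemma \ref{lem:lower} yields $\lb(G)\geq|E|-1$. Since $\lb(G)\equiv|E|\pmod2$, we obtain $\lb(G)=|E|$.
\end{proof}

\section{Backtracking in random graphs}

Throughout this section $G$ is a uniformly random graph. To prove Theorem \ref{thm:random}, we show that with high probability some tight partition with $\nu(G)$ blocks has only contractible blocks.

A \defn{parity event} is given by finitely many disjoint non-empty sets of pairs of vertices, together with a prescribed parity for the number of edges in each set. With $r$ sets it has probability $2^{-r}$. Its \defn{span} is the set of all unions of these sets, which is a vector space over $\FF_2$ under symmetric difference.

\begin{lemma}\label{lem:parity}
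Parity events $\mathcal A,\mathcal A'$ with spans $U,U'$ satisfy
\[
\PP(\mathcal A\cap\mathcal A')\leq|U\cap U'|\,\PP(\mathcal A)\,\PP(\mathcal A').
\]
\end{lemma}

\begin{proof}
The intersection is defined by a system of affine equations over $\FF_2$ whose linear part has rank $\dim U+\dim U'-\dim(U\cap U')$.
\end{proof}

We begin with a single block. Janzer and Yip \cite{JY} prove an exponential bound for the related property of having an ordering with even back-degrees. For contractibility a polynomial bound is all we need, and we prove it directly.

\begin{lemma}\label{lem:block}
The probability that the vertex set of a uniformly random graph on $s$ vertices is tight but not contractible is $O(s^{-2})$.
\end{lemma}

\begin{proof}
It suffices to show that the vertex set is a disjoint union of two contractible sets with probability $1-O(s^{-2})$. Cut each ordering $\sigma$ of the vertices into two rows of lengths $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. For a vertex that is not first in its row, its \defn{star} is the set of pairs joining it to the earlier vertices of that row. Let $\mathcal A_\sigma$ be the event that every star contains an odd number of edges, and let $U_\sigma$ be its span. If $\mathcal A_\sigma$ occurs, both rows are contractible.

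Apply Chebyshev's inequality to the number of $\sigma$ for which $\mathcal A_\sigma$ occurs. By Lemma \ref{lem:parity}, the probability that this number is zero is at most
\begin{equation}\label{eq:var}
\sum_{\emptyset\neq H\in U_\sigma}\PP_\tau(H\in U_\tau),
\end{equation}
where $\sigma$ is fixed and $\tau$ is a uniformly random ordering.

An element $H\in U_\sigma$ is given by selecting some stars, and we view it as a graph. If the last selected star of a row belongs to its $j$th vertex, then the first $j$ vertices of the row form a connected component of $H$ and the others are isolated. We put $j=0$ if no star of the row is selected. Let $j_1,j_2$ be the values for the two rows. For $H\in U_\tau$, the non-trivial components must be initial segments of different rows of $\tau$. This has probability at most
\[
\frac{2\,j_1!\,j_2!\,(s-j_1-j_2)!}{s!}\leq 2\binom{s}{\max(j_1,j_2)}^{-1}.
\]
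Conditionally on this, $\tau$ orders the components uniformly and independently.

Consider a component with $j\geq2$ vertices. Label its vertices as selected or unselected, giving the first vertex the label of the second. Let $r_1,\dots,r_t$ be the lengths of the maximal runs of equal labels in $\sigma$, so that $r_1\geq2$. In the graph induced on the first $i-1\geq1$ runs and a non-empty part of the $i$th run, every vertex of the first $i-1$ runs has both a neighbour and a non-neighbour. On the other hand, if $H\in U_\tau$, then every vertex is adjacent to all or to none of its $\tau$-predecessors in the component. Reading $\tau$ backwards, we see that it lists the runs in the same order as $\sigma$. The probability of this is $r_1!\cdots r_t!/j!\leq1/t!$. There are at most $\binom{j-1}{t-1}\leq j^t/t!$ labellings with $t$ runs in which the last vertex is selected. So the sum of these probabilities over all labellings is at most
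\[
\sum_{t\geq 1}\frac{j^t}{(t!)^2}\leq \exp(2\sqrt j).
\]

At most $2j$ pairs $(j_1,j_2)$ have maximum $j$. Hence \eqref{eq:var} is at most
\[
4\sum_{j=2}^{\lceil s/2\rceil}j\exp(4\sqrt j)\binom sj^{-1}.
\]
In this range $\binom sj=\frac{s(s-1)}{j(j-1)}\binom{s-2}{j-2}\geq s(s-1)\,2^{j-2}/j^2$, so the sum is $O(s^{-2})$.
\end{proof}

We turn to partitions of the whole vertex set. From now on $n$ is large. Put
\[
m_p=\frac{p^n}{p!}\,2^{-\binom{p+1}{2}},
\]
and let $p_0=p_0(n)$ be the largest $p$ with $m_p\geq n^{1/4}$. For $p=c\sqrt{n\log n}$ we have $\log m_p=\frac12(1-c^2+o(1))\,n\log n$, uniformly for $\frac12\leq c\leq2$, and $m_p<1$ for $c\geq2$. Hence $p_0\sim\sqrt{n\log n}$. In what follows we take
\[
p_0-1\leq p\leq p_0+3,\qquad s=n/p,\qquad\text{so that}\quad s\log p\sim p/2 .
\]
In this range $m_{p+1}/m_p\leq \exp(s)\,2^{-p}\leq2^{-p/2}$. Consequently
\begin{equation}\label{eq:mp}
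m_{p_0-1},\,m_{p_0}\geq n^{1/4},\qquad m_{p_0+1}<n^{1/4},\qquad m_{p_0+2},\,m_{p_0+3}=o(1).
\end{equation}
A partition with $p$ blocks is \defn{balanced} if all its blocks have size between $0.9s$ and $1.1s$. Let $Y_p$ be the number of balanced tight partitions with $p$ blocks. Let $Z_p$ be the number of tight partitions with $p$ blocks that are unbalanced or have a block that is not contractible.

\begin{lemma}\label{lem:first}
We have $\EE Y_p=(1-o(1))\,m_p$ and $\EE Z_p\leq n^{-1/3}m_p$.
\end{lemma}

\begin{proof}
A partition with $p$ blocks is the set of fibres of exactly $p!$ maps $f\colon V\to\{1,\dots,p\}$. If it has $J$ singletons, it is tight with probability $2^{J-\binom{p+1}2}$.

Let $f$ be uniformly random. By Chernoff's bound, the event $\mathcal U$ that some fibre has size outside $[0.9s,1.1s]$ has probability at most $2p\exp(-s/300)=o(1/n)$. This gives the first claim. The number $J$ of fibres of size one satisfies
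\[
\EE\binom Jj\leq\binom pj\Big(\frac np\Big)^j\Big(1-\frac jp\Big)^{n-j}\leq\big(n\exp(1-s)\big)^j\qquad(1\leq j\leq p).
\]
Hence the expected number of unbalanced tight partitions is at most
\[
m_p\,\EE\big(2^J\mathbf 1_{\mathcal U}\big)\leq m_p\Big(\PP(\mathcal U)+\sum_{j\geq1}\EE\binom Jj\Big)=o(m_p/n).
\]

Now condition on a given balanced partition being tight. The graph on each block is then uniformly distributed among those that make the block tight. By Lemma \ref{lem:block}, some block fails to be contractible with probability $O(p/s^2)=n^{-1/2+o(1)}$. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:second}
For $p\in\{p_0-1,p_0\}$ we have $\EE Y_p^2\leq(2+o(1))\,m_p^2$.
\end{lemma}

\begin{proof}
Fix a balanced partition $\Pi$ with $p$ blocks. Let $N_j$ be the number of balanced partitions $\Pi'$ with $p$ blocks whose join with $\Pi$ has $j$ blocks.

That $\Pi$ is tight is a parity event. Its span consists of the sets of pairs that are invariant under all permutations preserving each block. A set in the spans for both $\Pi$ and $\Pi'$ is therefore invariant under all permutations preserving each block of the join. There are $2^{\binom{j+1}2}$ such sets. By Lemmas \ref{lem:parity} and \ref{lem:first} it suffices to prove, uniformly in $\Pi$, that
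\begin{equation}\label{eq:sum}
\sum_{j=1}^pN_j\,2^{\binom{j+1}2-\binom{p+1}2}\leq(2+o(1))\,m_p .
\end{equation}
Since $N_1\leq p^n/p!$, the term $j=1$ is at most $2m_p$.

\textit{Case 1: $2\leq j\leq p/2$.} Represent $\Pi'$ by a map $f$ as above. A block $C$ of the join consists of $a$ blocks of $\Pi$ and of $b$ blocks of $\Pi'$, and $|C|\geq0.9sc$ where $c=\max(a,b)$. At least $j-1$ blocks of the join have $b\leq p/2$. For given $a$ and $b$ there are at most $p^{a+b}$ choices for $C$ and $f(C)$. A union bound shows that $N_j\leq\beta^{j-1}p^n/p!$, where
\[
\beta=\sum_{1\leq a\leq p}\ \sum_{1\leq b\leq p/2}p^{a+b}\,(b/p)^{0.9sc}.
\]
We have $p^{a+b}(b/p)^{0.1sc}\leq(p^22^{-0.1s})^c\leq1$. We also have $(b/p)^c\leq(b/p)^b\leq1/p$, as one sees by treating $b=1$, $2\leq b\leq\sqrt p$ and $b>\sqrt p$ separately. Thus $\beta\leq p^{2-0.8s}\leq2^{-p/3}$. Since $\binom{j+1}2\leq1+(j-1)(p/4+1)$, these terms of \eqref{eq:sum} add up to at most
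\[
2m_p\sum_{j\geq2}2^{-(j-1)(p/12-1)}=o(m_p).
\]

\textit{Case 2: $j=p-r$ with $0\leq r<p/2$.} The join arises from $\Pi$ by uniting two blocks $r$ times, so there are at most $p^{2r}$ choices for it. Let $b_C$ be the number of blocks of $\Pi'$ in a block $C$ of the join. As $\sum_C(b_C-1)=r$, there are at most $p^r$ choices for these numbers. Since $|C|\leq1.1sb_C$, there are at most $b_C^{1.1sb_C}$ ways to partition $C$. For large $p$ we have $b\log b\leq1.1(b-1)\log p$ whenever $1\leq b\leq p$. Hence
\[
N_{p-r}\leq p^{3r}\,2^{1.21\,rs\log p}\leq2^{2rp/3}.
\]
Moreover $\binom{p+1}2-\binom{j+1}2=rp-\binom r2\geq3rp/4$. So these terms add up to at most $\sum_{r\geq0}2^{-rp/12}=O(1)$, which is $o(m_p)$ by \eqref{eq:mp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We claim that the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] There is no tight partition with $p_0+2$ or $p_0+3$ blocks.
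\item[(ii)] Every tight partition with $p_0+1$ blocks has only contractible blocks.
\item[(iii)] For the value $p\in\{p_0-1,p_0\}$ with $p\equiv n+|E|\pmod 2$, there is a tight partition into $p$ contractible blocks.
\end{enumerate}
Statements (i) and (ii) follow from \eqref{eq:mp}, Lemma \ref{lem:first} and Markov's inequality.

For (iii), fix $p\in\{p_0-1,p_0\}$ and condition on the event $p\equiv n+|E|\pmod 2$. It has probability $\frac12$, and $Y_p$ vanishes outside it by Lemma \ref{lem:tight}. By Lemmas \ref{lem:first} and \ref{lem:second}, the conditional mean of $Y_p$ is $(2+o(1))m_p$ and its conditional second moment is at most $(4+o(1))m_p^2$. Chebyshev's inequality gives $Y_p\geq m_p$, and Markov's inequality gives $Z_p<m_p$, both with conditional probability $1-o(1)$. This proves (iii).

Assume (i)--(iii), and let $p$ be as in (iii). By Lemma \ref{lem:tight} we have $p\leq\nu(G)\leq p_0+1$ and $\nu(G)\equiv p\pmod2$. Hence $\nu(G)=p$ or $\nu(G)=p_0+1$. In either case there is a tight partition into $\nu(G)$ contractible blocks. Corollary \ref{cor:upper} now gives $\ell(G)=\lb(G)=n-\nu(G)$.
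\end{proof}

\begin{corollary}
Every graph $H$ is an induced subgraph of a graph for which backtracking helps, and also of a graph for which it does not.
\end{corollary}

\begin{proof}
For the disjoint union of $H$ and $P_5$, Proposition \ref{prop:MTV} gives $\ell=\ell(H)+4$, while $\lb\leq\ell(H)+2$. The second statement follows from Theorem \ref{thm:random}, because almost every graph contains $H$ as an induced subgraph.
\end{proof}

\section{Backtracking in arbitrary graphs}

It remains to prove Theorem \ref{thm:complexity}. We encode the independent sets of a graph as even partitions of a larger graph, in such a way that the use of one specified vertex forces a backward step.

Let $\Gamma$ be a graph with a vertex $z$ of degree one, and let $y$ be the neighbour of $z$. Assume that $|V(\Gamma)|-\alpha(\Gamma)$ is odd. We construct a graph $G_\Gamma$ as follows. Its \defn{core} is the set of vertices
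\[
K=\{o,o',a\}\cup\{c_i\mid i\in V(\Gamma)\}\cup\{x_{ij}\mid ij\in E(\Gamma)\},
\]
with one vertex $x_{ij}=x_{ji}$ for each edge. The edges inside $K$ are
\[
ao,\qquad x_{yz}c_y,\qquad c_io,\ c_io'\quad(i\in V(\Gamma)),\qquad x_{ij}c_i,\ x_{ij}c_j,\ x_{ij}o\quad(ij\neq yz).
\]
The \defn{test sets} are
\[
\{o,o'\},\qquad\{a,c_z\},\qquad\{x_{yz},c_y,a,o\},\qquad\{x_{ij},c_i,c_j,o\}\quad(ij\neq yz).
\]
For every test set we add $2|K|$ new vertices, each having exactly this set as its set of neighbours. This completes the construction, which takes polynomial time. Put
\[
k_0=|K|-\alpha(\Gamma)-1 .
\]

\begin{lemma}\label{lem:gadget-upper}
We have $\lb(G_\Gamma)\leq k_0$. If some maximum independent set of $\Gamma$ avoids $z$, then $\ell(G_\Gamma)\leq k_0$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set. It contains exactly one of $y$ and $z$. Define
\[
S_i=\{c_i\}\cup\{x_{ij}\mid ij\in E(\Gamma)\}\quad(i\neq z),\qquad S_z=\{c_z,x_{yz},a\}.
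\]
The sets $S_i$ with $i\in I$ are disjoint. Let $R$ be the complement of their union in $K$. Consider the partition whose blocks are these sets $S_i$, the set $R$, and the singletons outside $K$.

This partition is even. Indeed, a test set has even size and meets each $S_i$ in zero or two vertices, so it also meets $R$ in an even number of vertices. The vertices outside $K$ are pairwise non-adjacent. For $i\in I$, every edge of the core that leaves $S_i$ ends in $R$. For $i=z$ there are four such edges. For $i\neq z$ there are two at each vertex of $S_i$ other than $x_{yz}$, and none at $x_{yz}$.

For $i\neq z$ the set $S_i$ induces a star, so it is contractible. The set $R$ is contractible as well. To see this, list its vertices in the following order: first $o$, then the $c_j$ with $j\notin I$, then $o'$, then $a$ if it lies in $R$, and finally the $x_{ij}$ with $i,j\notin I$. The last group does not contain $x_{yz}$. After $o$, the numbers of earlier neighbours in these groups are $1$, $|V(\Gamma)|-\alpha(\Gamma)$, $1$ and $3$, and all of them are odd.

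If $z\notin I$, Corollary \ref{cor:upper} gives $\ell(G_\Gamma)\leq k_0$. If $z\in I$, note that $S_z$ is independent and that $c_z$ and $x_{yz}$ have no common neighbour. We merge $S_z$ in two steps by Lemma \ref{lem:merge}(b), and then merge the other blocks by forward steps. This takes $k_0$ steps in total.
\end{proof}

\begin{lemma}\label{lem:gadget-lower}
Every sequence of edge reflections that empties $G_\Gamma$ has length at least $k_0$. If $z$ belongs to every maximum independent set of $\Gamma$, then $\ell(G_\Gamma)>k_0$.
\end{lemma}

\begin{proof}
Take such a sequence of length $k\leq k_0$, and let $\Pi$ be its even partition from Lemma \ref{lem:lower}(b). Fewer than $2|K|$ vertices occur in its pairs. So for every test set, one of the vertices added for it is a singleton block. Since $\Pi$ is even, every block meets every test set in an even number of vertices.

In particular $o$ and $o'$ lie in a common block $R$, and $a$ lies in the block of $c_z$. It follows that for every edge $ij$ of $\Gamma$, including $yz$, each block meets $\{x_{ij},c_i,c_j,o\}$ in an even number of vertices. This has two consequences.
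\begin{enumerate}
\item[(1)] The vertex $x_{ij}$ lies in the block of one of $c_i$, $c_j$, $o$.
\item[(2)] The vertices $c_i$, $c_j$, $o$ do not lie in three different blocks.
\end{enumerate}
Let $A_1,\dots,A_q$ be the blocks other than $R$ that meet $K$. By (1), each of them contains some $c_i$. Choose one from each. By (2), the chosen indices form an independent set of $\Gamma$, so $q\leq\alpha(\Gamma)$. Lemma \ref{lem:lower}(b) gives
\[
k\geq\sum_{A\in\Pi}(|A|-1)\geq|K|-q-1\geq k_0 .
\]
This proves the first claim. Since $k\leq k_0$, equality holds throughout. Therefore $q=\alpha(\Gamma)$, and the blocks $A_1,\dots,A_q$ are contained in $K$.

Now suppose that $z$ lies in every maximum independent set. Then every choice of indices as above contains $z$. So one of the blocks $A_h$ contains $c_z$ and no other $c_i$. By (1) we have
\[
\{c_z,a\}\subseteq A_h\subseteq\{c_z,a,x_{yz}\},
\]
and thus $A_h$ is an independent set with at least two vertices. Consider the first reflection whose pair lies in $A_h$. By Lemma \ref{lem:lower}(a), the set $A_h$ is still independent when this reflection is applied, so it is not a forward step. Hence $k_0$ forward steps do not suffice.
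\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
We have $\lb(G)\leq\ell(G)<n$, and a sequence of fewer than $n$ steps can be checked in polynomial time. So the questions whether $\ell(G)\leq k$ and whether $\lb(G)\leq k$ are in $\NP$. Asking both for all $k<n$ in one round determines the two lengths. Hence deciding whether backtracking helps is in $\Theta_2^p$.

For hardness, let $\Gamma_0$ be a graph with a vertex $v$. Let $\Gamma$ consist of two disjoint copies of $\Gamma_0$ and two new vertices $y,z$, with the new edges $yz$ and $vy$, where $v$ is taken in the first copy. Then $\alpha(\Gamma)=2\alpha(\Gamma_0)+1$, so $|V(\Gamma)|-\alpha(\Gamma)$ is odd. A maximum independent set of $\Gamma$ avoiding $z$ must contain $y$. Such a set exists exactly when some maximum independent set of $\Gamma_0$ avoids $v$. By Lemmas \ref{lem:gadget-upper} and \ref{lem:gadget-lower}, this is the case if and only if $\ell(G_\Gamma)=\lb(G_\Gamma)$. Since $\Theta_2^p$ is closed under complementation, Theorem \ref{thm:HSV} gives the first assertion.

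Finally, omit the edge $vy$ from $\Gamma$. The value of $\alpha(\Gamma)$ is unchanged, and now some maximum independent set avoids $z$. The same two lemmas give
\[
\ell(G_\Gamma)=\lb(G_\Gamma)=|K|-2\alpha(\Gamma_0)-2 .
\]
So the independent set problem reduces to each of the two questions in the second assertion.
\end{proof}

\end{document}
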